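\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,dsfont}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathds{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tod}{\overset{d}{\to}}
\newcommand{\Stab}{\mathrm{Stab}}

\begin{document}

\begin{center}
{\Large\textbf{Universal limit laws for multiplicative\\[2pt] cotangent and Diophantine sums}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Borda, Fr\"uhwirth and Hauke found the limit distribution of $\sum_{n\le N}1/(n\|n\alpha\|)$ for a random real number $\alpha$, and noted that no limit law was known for its higher-dimensional analogues. We prove such laws, with a rate of convergence, for any number of linear forms in any number of variables. For two or more forms the stable limit laws turn out to be universal: they hold for sums over an arbitrary set of integers, with an arbitrary inhomogeneous shift in each term. As an application, the smallest value of $\|n\alpha_1\|\cdots\|n\alpha_d\|$ on an arbitrary large set of integers is asymptotically exponential. The proofs rest on GCD sums, a separation of scales and a Fourier analytic description of clusters of large terms.
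\end{abstract}

\section{Introduction}

Let $\|\cdot\|$ be the distance to the nearest integer. Sums such as
\[ \sum_{n=1}^N \frac{1}{n\|n\alpha_1\|\cdots\|n\alpha_d\|},\qquad \sum_{n=1}^N \frac{1}{\|n\alpha_1\|\cdots\|n\alpha_d\|},\qquad \sum_{n=1}^N \frac{\cot(\pi n\alpha_1)\cdots\cot(\pi n\alpha_d)}{n} \]
and their versions for linear forms arise in multiplicative Diophantine approximation and in discrepancy theory \cite{BE,BHV,FR,LV}. They are governed by the small values of the product in Littlewood's conjecture. For $d=1$ and a random $\alpha$, Borda, Fr\"uhwirth and Hauke \cite{BFH} used continued fractions to show that the first and the third sum have stable limit distributions. They pointed out that no limit law was known in higher dimensions. We prove these limit laws, and show that for $d\ge2$ they do not depend on any structure of the set over which $n$ runs.

In what follows $\alpha$ is a random point of the unit cube. Its distribution $\mu$ has a density with respect to the Lebesgue measure $\lambda$, written $\mu\ll\lambda$. For rates of convergence we assume that
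\begin{equation}\label{lip}
\mathrm{d}\mu/\mathrm{d}\lambda \textrm{ is Lipschitz on the unit cube.}
\end{equation}
All rates refer to the Kolmogorov metric, that is, the uniform distance between distribution functions. The laws Cauchy, $\Stab(1,1)$ and $\Stab(1/p,1)$ with $p>1$ are defined by their respective characteristic functions
\[ e^{-|t|},\qquad \exp\Big(-|t|-\frac{2i}{\pi}t\log|t|\Big),\qquad \exp\Big(-|t|^{1/p}\Big(1-i\,\mathrm{sgn}(t)\tan\frac{\pi}{2p}\Big)\Big). \]
The letter $c$ denotes a small positive constant that depends at most on $d$ and $p$, and $\gamma$ is Euler's constant.

\begin{thm}\label{classical} Let $d\ge2$ and $\alpha\sim\mu\ll\lambda$, and put $\sigma_N=2^{d-1}\pi(\log N)^d/d!$. Then
\[ \frac{\pi^d}{\sigma_N}\sum_{n=1}^N\frac{\cot(\pi n\alpha_1)\cdots\cot(\pi n\alpha_d)}{n}\tod\mathrm{Cauchy} \]
and
\[ \frac1{\sigma_N}\bigg(\sum_{n=1}^N\frac{1}{n\|n\alpha_1\|\cdots\|n\alpha_d\|}-E_N\bigg)\tod\Stab(1,1), \]
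where $E_N=\frac{2^d}{(d+1)!}(\log N)^{d+1}+\frac{2^d}{d!}(\log N)^d(d\log\log N-c_d)$ and
\[ c_d=\gamma-1+\log\frac{2\,d!\,\zeta(d+1)}{\pi}-(d+1)\frac{\zeta'(d+1)}{\zeta(d+1)}. \]
If \eqref{lip} holds, then both rates are $\ll(\log N)^{-c}$.
\end{thm}

Setting $d=1$ in these formulas gives the constants of \cite{BFH}. The next theorem illustrates the universality.

\begin{thm}\label{universal} Let $d\ge2$ and $\alpha\sim\mu\ll\lambda$. For arbitrary distinct positive integers $n_1,\dots,n_N$ and arbitrary real numbers $\beta_{k,j}$,
\[ \frac{(d-1)!}{N(\frac2\pi\log N)^{d-1}}\sum_{k=1}^N\prod_{j=1}^d\cot\big(\pi(n_k\alpha_j+\beta_{k,j})\big)\tod\mathrm{Cauchy} \]
as $N\to\infty$, uniformly in the $n_k$ and the $\beta_{k,j}$. If \eqref{lip} holds, then the rate is $\ll(\log N)^{-c}$ for $d\ge3$, and $\ll(\log\log N)^{-c}$ for $d=2$.
\end{thm}

The normalization and the limit are thus the same for consecutive integers, primes, values of a polynomial, and the divisors of a highly composite number. The choice $n_k=k$, $\beta_{k,j}=\beta_j$ gives a limit law for ergodic sums over a random toral translation, from any starting point. In dimension one such sums were studied, with a random starting point, by Sinai and Ulcigrai \cite{SU} and by Dolgopyat and Fayad \cite{DF1}.

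Earlier limit theorems in the multiplicative setting come from homogeneous dynamics. Dolgopyat and Fayad \cite{DF2} proved a Cauchy law for the discrepancy of toral translations with respect to random boxes. Bj\"orklund and Gorodnik \cite{BG} proved Poisson and Weibull laws in the geometry of numbers, and Bj\"orklund, Fregoli and Gorodnik \cite{BFG} obtained a central limit theorem for the number of solutions of $n\|n\alpha_1\|\|n\alpha_2\|<b$. These methods rely on a lattice structure that an arbitrary set of integers does not have.

The closest results for arbitrary sets are zero-one laws. Hauke-Treuer and Ram\'irez \cite{HR} removed the monotonicity assumption from Gallagher's theorem, and Tan and Zhou \cite{TZ} added a fixed inhomogeneous shift. Like them, we cut off the arms of a hyperbolic region and bound pair correlations by GCD sums. The main new point is that, for $d\ge2$, pair correlations can be made to determine the whole limit distribution.

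\section{Main results}

Fix $d,r\ge1$ and $A\ge1$. Let $\alpha=(\alpha_1,\dots,\alpha_d)$ with $\alpha_j\in[0,1]^r$, and for $n\in\Z^r$ write $n\alpha=(n\cdot\alpha_1,\dots,n\cdot\alpha_d)$. A \emph{system} consists of a set $\cN\subset\Z^r$ of $N$ vectors whose first nonzero coordinate is positive, arbitrary shifts $\beta_n\in\R^d$, and weights $w_n$, $n\in\cN$, such that
\begin{equation}\label{weights}
\sum_{n}w_n=1,\qquad w_n\ge N^{-A},\qquad \sum_n w_n\log\frac1{w_n}\ge\frac{\log N}{A}.
\end{equation}
Equal weights $w_n=1/N$ qualify for every $\cN$. So does, for a suitable $A$, the \emph{harmonic system}, in which $\cN=\{1,\dots,Q\}^r$, $\beta_n=0$ and $w_n$ is proportional to $1/(n_1\cdots n_r)$.

Limits are taken as $N\to\infty$, and are uniform over all systems. Implied constants may depend on $d,r,A,p$, the Lipschitz constant in \eqref{lip} and the functions $\eta_j$ below, but not on the system.

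Let $x_n=(x_{n,1},\dots,x_{n,d})$ be the representative of $n\alpha+\beta_n$ modulo $\Z^d$ in $(-1/2,1/2]^d$, and let $\eps_n\in\{\pm1\}^d$ be its vector of signs. We study the $2^d$ sums
\[ S_{p,\eps}=\sum_{\substack{n\in\cN\\ \eps_n=\eps}}\Big(\frac{w_n}{|x_{n,1}\cdots x_{n,d}|}\Big)^p,\qquad \eps\in\{\pm1\}^d. \]
They are normalized in terms of
\[ H_k=\frac1{k!}\sum_nw_n\Big(\log\frac1{w_n}\Big)^k\asymp(\log N)^k,\qquad H=H_{d-1}. \]

If $n,m\in\cN$ are parallel, then $m=(b/a)n$ with coprime positive integers $a,b$. The letters $a,b$ keep this meaning whenever a pair $n,m$ is considered. We put $g(n,m)=(ab)^{-1/2}$ for parallel pairs and $g(n,m)=0$ otherwise. For $r=1$ this is $\gcd(n,m)/\sqrt{nm}$. Let
\[ G_s=\sum_{n,m\in\cN}\sqrt{w_nw_m}\,g(n,m)^s,\qquad \Delta=\frac{(\log(G_1\log N))^d}{(\log N)^{d-1}}. \]
By Lemma \ref{gcd} below, every system satisfies
\begin{equation}\label{delta}
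\Delta\ll\frac{\log\log\log N}{\log\log N}\quad\textrm{if }d=2,\qquad \Delta\ll(\log N)^{-1/2}\quad\textrm{if }d\ge3.
\end{equation}

\subsection{Singularities of order 1}

\begin{thm}\label{main} Let $d\ge2$. To every system one can attach a number $0\le\Theta_1\ll\log\log\log N$ such that for $\alpha\sim\mu\ll\lambda$,
\[ \Big(\frac{S_{1,\eps}-E}{(\pi/2)H}\Big)_{\eps\in\{\pm1\}^d}\tod\Stab(1,1)^{\otimes2^d},\quad\textrm{where}\quad E=H_d+H\Big(\log\frac{\pi H}{2^{d+1}}+1-\gamma-\Theta_1\Big). \]
If \eqref{lip} holds, then the rate is $\ll\Delta^c$.
\end{thm}

The arithmetic of $\cN$ and the shifts affect the limit law only through $\Theta_1$. This number is the same for all sign patterns, so it cancels from symmetric sums.

\begin{cor}\label{maincor} Let $d\ge2$ and $\alpha\sim\mu\ll\lambda$, and let $\eta_1,\dots,\eta_d$ be real $1$-periodic functions of bounded variation on $[0,1]$. Then
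\[ \frac1{2^{d-1}\pi H}\sum_nw_n\prod_{j=1}^d\Big(\frac1{x_{n,j}}+\eta_j(x_{n,j})\Big)\tod\mathrm{Cauchy} \]
and
\[ \frac1{2^{d-1}\pi H}\bigg(\sum_nw_n\prod_{j=1}^d\Big(\frac1{|x_{n,j}|}+\eta_j(x_{n,j})\Big)-E'\bigg)\tod\Stab(1,1), \]
where $E'=2^dH_d+2^dH\big(\log\frac{\pi H}2+1-\gamma-\Theta_1+\frac12\sum_j\int_0^1\eta_j\big)$. If \eqref{lip} holds, then both rates are $\ll\Delta^c$.
\end{cor}

\subsection{Higher order singularities}

\begin{thm}\label{higher} Let $d\ge2$, $p>1$ and $\sigma_p=\Gamma(1-\frac1p)\cos\frac\pi{2p}$. To every system one can attach a number $(\log\log N)^{-4(p-1)}\ll\Theta_p\le1$ such that for $\alpha\sim\mu\ll\lambda$,
\[ \Big(\frac{S_{p,\eps}}{(\sigma_p\Theta_pH)^p}\Big)_{\eps\in\{\pm1\}^d}\tod\Stab(1/p,1)^{\otimes2^d}. \]
If \eqref{lip} holds, then the rate is $\ll(\log N)^{-c}$.
\end{thm}

Letting $p\to\infty$ gives the law of the best approximation from an arbitrary set. Let $\varphi_d(q)=\prod_{\varpi\mid q}(1-\varpi^{-d})$, where $\varpi$ runs over primes.

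\begin{cor}\label{minimum} Let $d\ge2$ and $\alpha\sim\mu\ll\lambda$. For an arbitrary set $\cN$ of $N$ positive integers, put
\[ \Lambda(\cN)=\sum_{m\ge1}\varphi_d(m)\max\{j^{-d}:j\ge1,\ jm\in\cN\}, \]
with $\max\emptyset=0$. Then $N/\zeta(d)\le\Lambda(\cN)\le N$, and
\[ \frac{2^d\Lambda(\cN)(\log N)^{d-1}}{(d-1)!}\min_{n\in\cN}\|n\alpha_1\|\cdots\|n\alpha_d\| \]
converges in distribution to the exponential law of mean $1$.
\end{cor}

For example, $\Lambda(\cN)\sim N$ for any set of primes, and $\Lambda(\{1,\dots,N\})\sim N/\zeta(d+1)$.

\subsection{Homogeneous sums}

Without shifts the numbers $\Theta_p$ are explicit. Let $q_n$ be the greatest common divisor of the coordinates of $n$, and set $w_n=0$ for $n\notin\cN$.

\begin{prop}\label{constants} Assume that $\beta_n=0$ for all $n$. For $n\in\cN$ and $j\mid q_n$, let
\[ P(n,j)=\frac{w_n(\log(1/w_n))^{d-1}}{(d-1)!\,H}\cdot\frac{\varphi_d(q_n/j)}{j^d},\qquad \kappa_p(n,j)=\sum_{i\ge1}\Big(\frac{w_{in/j}\,j^d}{w_n\,i^d}\Big)^p. \]
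Then we may take $\Theta_1=\sum_{n,j}P(n,j)\log\kappa_1(n,j)$, and $\Theta_p=\sum_{n,j}P(n,j)\kappa_p(n,j)^{1/p-1}$ for $p>1$. For the harmonic system we may take, with $s=d+r$,
\begin{equation}\label{zeta}
\Theta_1=\log\zeta(s)-s\frac{\zeta'(s)}{\zeta(s)},\qquad \Theta_p=\frac{\zeta(sp)^{1/p}}{\zeta(s)}\quad(p>1).
\end{equation}
\end{prop}

Universality fails for $d=1$. For equal weights on $\{1,\dots,N\}$ and no shifts, Dirichlet's theorem gives $S_{p,+}+S_{p,-}\ge1$, which is incompatible with the conclusion of Theorem \ref{higher}. Harmonic sums, however, can also be handled for a single linear form.

\begin{thm}\label{single} Let $d=1$ and $r\ge2$. Then Theorems \ref{main} and \ref{higher} and Corollary \ref{maincor} hold for the harmonic system, with the constants \eqref{zeta}. If \eqref{lip} holds, then the rates are $\ll(\log N)^{-c}$.
\end{thm}

This applies to $\sum1/(n_1\cdots n_r\|n\cdot\alpha\|)$. Together with \cite{BFH}, our results give the limit laws of the harmonic sums for all $d$ and $r$.

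Section \ref{pairsection} collects the arithmetic tools. Theorem \ref{main}, Corollary \ref{maincor} and Theorem \ref{universal} are proved in Section \ref{mainsection}, which begins with an overview. Theorem \ref{higher} is proved in Section \ref{highersection}, and the remaining statements in Section \ref{homsection}.

\section{GCD sums and pair correlations}\label{pairsection}

From now on $N$ is large and $T=\log N$. Expectations, variances and norms without a subscript are taken with respect to $\lambda$. We abbreviate $g=g(n,m)$.

We use two published estimates. Let $\mathcal M$ be any set of at most $N$ positive integers. Lewko and Radziwi\l\l{} \cite[Theorem 2]{LR}, refining a theorem of G\'al, proved that
\begin{equation}\label{LR}
\sum_{n,m\in\mathcal M}y_ny_m\frac{\gcd(n,m)^2}{nm}\ll(\log\log N)^2\sum_{n\in\mathcal M}y_n^2
\end{equation}
for all real $y_n$. Bondarenko and Seip \cite{BS} proved that with an absolute constant $C$,
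\begin{equation}\label{BS}
\sum_{n,m\in\mathcal M}\frac{\gcd(n,m)}{\sqrt{nm}}\ll|\mathcal M|\exp\bigg(C\sqrt{\frac{\log N\log\log\log N}{\log\log N}}\bigg).
\end{equation}

\begin{lem}\label{gcd} We have $G_2\ll(\log T)^2$, $0\le\log G_1\ll(T\log\log T/\log T)^{1/2}$, and
\[ G':=\sum_{n,m}\sqrt{w_nw_m}\,g^2\log(1/g)\ll T^{1/2}(\log T)^2. \]
\end{lem}

\begin{proof} On each line through the origin $g(n,m)=\gcd(q_n,q_m)/\sqrt{q_nq_m}$, and different lines do not interact. The first claim thus follows from \eqref{LR}.

By \eqref{weights}, $\cN$ splits into $O(T)$ classes on which $w_n$ varies by a factor of at most $2$. The matrix $g$ is positive semidefinite, so $G_1$ is at most $O(T)$ times the sum of the corresponding quantities for the classes. Now \eqref{BS} gives the second claim.

Finally, $g\log(1/g)\le g\log G_1+1/G_1$, hence $G'\le G_2\log G_1+1$.
\end{proof}

For $t\in[0,\infty)^d$ let $|t|=t_1+\dots+t_d$. A function $f(x)=\prod_jf_j(x_j)$ on $\R^d/\Z^d$ is \emph{of type} $t$ if $|\hat f_j(h)|\le\min\{e^{-t_j},1/|h|\}$ for all $j$ and all $h\in\Z$. This notion is translation invariant. It holds, up to a constant factor, if each $f_j$ has total variation $O(1)$ and $L^1$ norm $O(e^{-t_j})$. For a parallel pair $n,m$ and types $t,t'$, put
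\[ \omega_j=\exp\big(-|t_j-t_j'-\log(b/a)|/3\big). \]

\begin{lem}\label{cov} Let $f,f'$ be of types $t,t'$. If $n,m$ are not parallel, then $n\alpha$ and $m\alpha$ are independent modulo $\Z^d$. If they are parallel, then
\[ |\mathrm{Cov}(f(n\alpha),f'(m\alpha))|\ll e^{-(|t|+|t'|)/2}\sum_{\emptyset\ne J\subseteq\{1,\dots,d\}}g^{|J|}\prod_{j\in J}\omega_j\prod_{j\notin J}e^{-(t_j+t_j')/2}\ll g\,e^{-(|t|+|t'|)/2}. \]
\end{lem}

\begin{proof} The first claim follows from the orthogonality of characters. For a parallel pair,
\[ \E f_j(n\cdot\alpha_j)\overline{f_j'(m\cdot\alpha_j)}=\sum_{h\in\Z}\hat f_j(bh)\overline{\hat f_j'(ah)}. \]
The term $h=0$ is the product of the means, of size at most $e^{-t_j-t_j'}$. With $y=be^{-t_j}$ and $y'=ae^{-t_j'}$, the other terms contribute at most
\[ \frac2{ab}\int_0^\infty\min\{y,1/h\}\min\{y',1/h\}\dd h=\frac{2\min\{y,y'\}}{ab}\Big(2+\Big|\log\frac y{y'}\Big|\Big)\ll g\,\omega_je^{-(t_j+t_j')/2}. \]
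It remains to multiply over $j$ and expand.
\end{proof}

Next we describe when two terms have a common pole, or nearly so. Let $k_n=n\alpha+\beta_n-x_n\in\Z^d$, viewed modulo $q_n$. Under $\lambda$ the pair $(k_n,x_n)$ is uniformly distributed on $(\Z/q_n\Z)^d\times(-1/2,1/2]^d$. For a parallel pair write $a\beta_m-b\beta_n=\nu+\vartheta$ with $\nu\in\Z^d$ and $\vartheta\in(-1/2,1/2]^d$. Then
\begin{equation}\label{relation}
m\alpha+\beta_m=\frac{bk_n+\nu}{a}+\frac{bx_n+\vartheta}{a},
\end{equation}
and in particular $ax_m-bx_n\in\vartheta+\Z^d$. We call the pair \emph{aligned} at $\alpha$ if $ax_m-bx_n=\vartheta$. Pairs that are not parallel are never aligned.

Alignment implies the event
\[ \cC_{n,m}=\{bk_n+\nu\equiv0\pmod a\}. \]
Since $a\mid q_n$, this event says that $k_n$ lies in a certain residue class modulo $a$. It has probability $a^{-d}$ and is independent of $x_n$.

\begin{lem}\label{aligned} Let $\mathcal E$ be the event that $2|x_{n,j}|\le e^{-t_j}$ and $2|x_{m,j}|\le e^{-t_j'}$ for all $j$. If all $t_j,t_j'\ge R\ge0$, then
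\begin{align*}
\lambda(\mathcal E,\ \textrm{aligned})&\le g^de^{-(|t|+|t'|)/2}\omega_1\cdots\omega_d,\\
\lambda(\mathcal E,\ \textrm{not aligned})&\ll e^{-|t|-|t'|}+g\,e^{-R}e^{-(|t|+|t'|)/2}.
\end{align*}
\end{lem}

\begin{proof} We may assume that the pair is parallel. Consider one coordinate, with $x=x_{n,j}$, $x'=x_{m,j}$, $\delta=e^{-t_j}$ and $\delta'=e^{-t_j'}$. Given $x$, the variable $x'$ takes $a$ distinct, equally likely values. Given $x'$, the variable $x$ takes $b$ such values. Hence for each $y$,
\[ \lambda(2|x|\le\delta,\ 2|x'|\le\delta',\ ax'-bx=y)\le\min\{\delta/a,\delta'/b\}\le g\,\omega_j\sqrt{\delta\delta'}. \]
The possible values $y\ne\vartheta_j$ lie in $\vartheta_j+\Z$ and satisfy $1/2\le|y|\le(a\delta'+b\delta)/2$. There are $O(a\delta'+b\delta)$ of them, so together they contribute $O(\delta\delta')$. The coordinates are independent, and a pair that is not aligned has $y\ne\vartheta_j$ in at least one of them. Both claims follow.
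\end{proof}

Our last tool says that a function determined by rarely satisfied congruences is concentrated on characters of small order. It is an arithmetic version of the influence bound from the analysis of Boolean functions, see \cite{OD}.

\begin{lem}\label{influence} Let $C_i\subseteq(\Z/q\Z)^d$ be residue classes modulo $a_i\mid q$, and let $y_i\ge0$. If $|f|\le2$ and $|f(k)-f(k')|\le\sum_iy_i|\one_{C_i}(k)-\one_{C_i}(k')|$ on $(\Z/q\Z)^d$, then the Fourier expansion $f=\sum_\chi\hat f(\chi)\chi$ satisfies
\[ \sum_\chi|\hat f(\chi)|^2\log\mathrm{ord}(\chi)\le4\sum_iy_ia_i^{-d}\log a_i. \]
\end{lem}

\begin{proof} Let $\varpi^j$ be a prime power dividing $q$, and let $q'$ be the largest divisor of $q$ that it does not divide. Choose $k\in(\Z/q\Z)^d$ and $h\in q'(\Z/q\Z)^d$ uniformly and independently. A character is trivial on the latter subgroup if and only if $\varpi^j\nmid\mathrm{ord}(\chi)$. Also, $C_i$ is invariant under this subgroup if $\varpi^j\nmid a_i$. Therefore
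\[ 2\sum_{\varpi^j\mid\mathrm{ord}(\chi)}|\hat f(\chi)|^2=\E|f(k+h)-f(k)|^2\le4\,\E|f(k+h)-f(k)|\le8\sum_{\varpi^j\mid a_i}y_ia_i^{-d}. \]
Multiply by $\log\varpi$ and sum over all prime powers dividing $q$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{mainsection}

\subsection{Overview}

We treat all $p\ge1$ together until the last step. As in \cite{BFH}, the terms away from the singularity concentrate around their mean, by a second moment estimate in the spirit of Schmidt \cite{SCH}.

A term close to the singularity depends on $\alpha_1$ at a scale given by the distance from $\alpha_1$ to its pole. Only the product $|x_{n,1}\cdots x_{n,d}|$ is constrained, so for $d\ge2$ each $n$ is spread over about $\log(1/w_n)$ dyadic scales. We group the scales into blocks separated by gaps, as in Bernstein's method. An average over small shifts of $\alpha_1$ leaves the coarser blocks almost unchanged, but turns the next block into a function of small variance. This makes the blocks asymptotically independent.

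Within a block, large terms come in clusters with essentially a common pole. Following a standard idea in compound Poisson approximation \cite{BCL}, we view each cluster from each of its members: the cluster sum is $\kappa_n$ times the $n$th term. The factor $\kappa_n$ stays fixed as $\alpha_1$ approaches the pole. A cluster therefore has the same homogeneity as a single term, and this forces the limit to be stable.

\subsection{Reductions and notation}\label{notation}

Every $\mu\ll\lambda$ is a limit in total variation of probability measures that satisfy \eqref{lip}, and our normalizations do not depend on $\mu$. We may thus assume \eqref{lip}. In particular, the density of $\mu$ is bounded. Rates will come from the following crude smoothing inequality.

\begin{lem}\label{esseen} Let $Y$ be a random vector whose coordinates have fixed stable laws, and let $0<\delta<1$. If $|\E e^{iu\cdot X}-\E e^{iu\cdot Y}|\le\delta(1+|u|)^2$ for all $u$, then the Kolmogorov distance between $X$ and $Y$ is $\ll\delta^c$.
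\end{lem}

\begin{proof} Let $y\ge1$. The indicator of a box in $[-y,y]^k$ lies between two smooth functions that agree with it outside the $1/y$-neighbourhood of its boundary, and satisfy $\int|\hat f(u)|(1+|u|)^2\dd u\ll y^{O(1)}$. The coordinates of $Y$ have bounded densities, so the probabilities of the box under $X$ and $Y$ differ by $\ll\delta y^{O(1)}+1/y$. Moreover, $Y$ lies outside $[-y,y]^k$ with probability $\ll y^{-c}$. Choose $y$ to be a small power of $1/\delta$.
\end{proof}

Let $d\ge2$ and $p\ge1$. Fix real numbers $u_\eps$, and let $U=1+\max_\eps|u_\eps|$. Put
\[ v_n=\frac{w_n}H,\qquad X_n=\frac{v_n}{|x_{n,1}\cdots x_{n,d}|},\qquad V_n=u_{\eps_n}X_n^p, \]
so that $\sum_nV_n=H^{-p}\sum_\eps u_\eps S_{p,\eps}$. Note that $\sum_nv_n\asymp T^{1-d}$ and $\log(1/v_n)\ll T$. We use the parameters
\[ B=\lceil T^{1/100}\rceil,\qquad K=B^{1/(3p)},\qquad L=\log(G_1T^{2d})\ll T^{1/2},\qquad D=e^{T^{3/4}},\qquad R=T^{7/8}. \]

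\paragraph{Cells.} Define the random vector $t_n\in\Z_{\ge0}^d$ by $e^{-t_{n,j}-1}<2|x_{n,j}|\le e^{-t_{n,j}}$. A \emph{cell} is a pair $(n,t)\in\cN\times\Z_{\ge0}^d$. Its \emph{mass} is $v_n$ and its \emph{height} is $z=z(n,t)=v_ne^{|t|}$. The event $t_n=t$ has probability at most $e^{-|t|}=v_n/z$, and on it $X_n\asymp z$.

A cell is \emph{small} if $z<1/B$, \emph{medium} if $1/B\le z\le K$, and \emph{large} if $z>K$. A cell that is not large has $|t|\ll T$, and there are $\ll T^{d-1}$ such cells with given $n$ and $|t|$. Hence the medium cells have total mass $\ll\log T$. Since $d\ge2$,
\begin{equation}\label{slab}
\textrm{there are $\ll T^{d-2}\log T$ medium cells with given $n$ and a given coordinate $t_j$.}
\end{equation}
Let $\Omega$ be the event that no $(n,t_n)$ is large. Then
\begin{equation}\label{large}
\lambda(\Omega^c)\le\sum_n\lambda\big((n,t_n)\textrm{ is large}\big)\ll\sum_n\sum_{k>\log(K/v_n)}k^{d-1}e^{-k}\ll\frac1K.
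\end{equation}

\paragraph{Cluster factors.} For a parallel pair let $\rho=\rho_{n,m}=w_ma^d/(w_nb^d)$. This is the ratio $X_m/X_n$ near a common pole. We will often use the identity
\begin{equation}\label{rho}
v_na^{-d}\rho^{1/2}=\sqrt{v_nv_m}\,g^d.
\end{equation}
Let $t_n^*$ be obtained from $t_n$ by replacing the first coordinate with $\log(1/v_n)-t_{n,2}-\dots-t_{n,d}$. If $(n,t_n)$ is medium, this changes the coordinate by at most $\log B$. Let $I_{n,m}$ be the indicator of the event that $\cC_{n,m}$ holds and $|\vartheta_j|\le be^{-t_{n,j}^*}$ for all $j$. For pairs that are not parallel, let $I_{n,m}=\rho_{n,m}=0$. Define
\[ \kappa_n=\sum_{m\in\cN}\rho_{n,m}^pI_{n,m}. \]
The term $m=n$ equals $1$. The essential feature of $\kappa_n$ is that it is a function of $k_n$ and $|x_{n,2}|,\dots,|x_{n,d}|$ only. As $\kappa_n^{1/(2p)}\le\sum_m\rho^{1/2}\one_{\cC_{n,m}}$, identity \eqref{rho} gives
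\begin{equation}\label{kappamoment}
\sum_nw_n\sup_x\E\big(\kappa_n^{1/(2p)}\mid x_n=x\big)\le G_2\ll(\log T)^2.
\end{equation}

Finally, let
\[ F(y)=\frac{e^{iy}-1}{y},\qquad\Phi(\kappa,V)=\frac{e^{i\kappa V}-1}{\kappa}=VF(\kappa V). \]
We have $|F|,|F'|\le1$ on $\R$. For $\kappa\ge1$, we have $\mathrm{Re}\,\Phi\le0$ and $|\Phi(\kappa,V)|\le\min\{2,|V|\}$, and $\Phi$ is $1$-Lipschitz in $V$. Our aim is the following formula.

\begin{prop}\label{charfn} We have
\[ \E_\mu\exp\Big(i\sum_nV_n\Big)=\exp\Big(\sum_n\E\,\Phi(\kappa_n,V_n)\Big)+O\big(U^2T^{-c}+\one_{\{p=1\}}U\Delta\big). \]
\end{prop}

\subsection{Away from the singularity}

Call $(n,t)$ a \emph{corner} if $v_ne^{t_j}>e^{-L}$ for some $j$.

\begin{lem}\label{variance} Let $(n,t)$ run over cells that are neither large nor corners. If $f_{n,t}$ is of type $t$ and $|y_{n,t}|\ll z(n,t)$, then
\[ \mathrm{Var}\sum_{n,t}y_{n,t}f_{n,t}(x_n)\ll\frac1T+\frac{G_2}H\max_n\sum_t\frac{|y_{n,t}|^2}{z(n,t)}. \]
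\end{lem}

\begin{proof} Apply Lemma \ref{cov}, and note that $e^{-|t|/2}=(v_n/z)^{1/2}$. For each $J$ the kernel $\prod_{j\in J}\omega_j\prod_{j\notin J}e^{-(t_j+t_j')/2}$ has bounded row and column sums in $t,t'$. By Schur's test, the sets with $|J|\ge2$ contribute the second term of the claim.

For $J=\{j\}$, a pair of cells contributes
\[ \ll g\,v_nv_me^{(t_j+t_j')/2}\le g\sqrt{v_nv_m}\,e^{-L}. \]
There are $\ll T^{2d}$ choices of $t,t'$, so the total is $\ll T^{2d}e^{-L}G_1/H\ll1/T$.
\end{proof}

\begin{lem}\label{small} Let $V_n'=V_n\one_{\{(n,t_n)\textrm{ small}\}}$ and $Y'=\sum_nV_n'$. Then
\[ \E|Y'-\E Y'|\ll UT^{-c}+\one_{\{p=1\}}U\Delta\qquad\textrm{and}\qquad\sum_n\E\,\Phi(\kappa_n,V_n')=i\,\E Y'+O(U^2T^{-c}). \]
\end{lem}

\begin{proof} If $p>1$, then $\sum_n\E|V_n'|\ll U\sum_{\textrm{small}}v_nz^{p-1}\ll UB^{1-p}$, which gives both claims.

Let $p=1$. In a small corner some $t_j$ is within $L$ of $\log(1/v_n)$, and all other coordinates are below $L$. There are thus $\ll L^d$ small corners for each $n$, and their contribution to $Y'$ has $L^1$ norm $\ll UL^d/H\ll U\Delta$.

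The restriction of $X_n$ to given values $t_n=t$, $\eps_n=\eps$ is $O(z)$ times a function of type $t$. The heights of the small cells with given $n$ add up to $\ll T^{d-1}/B$. By Lemma \ref{variance}, applied to each $\eps$, the remaining part of $Y'$ has variance $\ll U^2(\log T)^2/B$. This proves the first claim.

For the second one, $|\Phi(\kappa,V)-iV|\ll|V|^{3/2}\kappa^{1/2}$ and \eqref{kappamoment} bound the error by
\[ \ll U^2\sum_{\textrm{small}}v_nz^{1/2}\E(\kappa_n^{1/2}\mid t_n=t)\ll U^2B^{-1/2}(\log T)^2. \qedhere \]
\end{proof}

For $d=2$ the corners are negligible because $\log G_1=o(\sqrt{\log N})$. This is where the strength of \eqref{BS} is needed.

\subsection{Close to the singularity}

Choose $\theta\in[0,1]^r$ such that $n\cdot\theta\ne0$ for all $n\in\cN$ and $\sum_nw_n\log^+(1/|n\cdot\theta|)\ll1$. This is possible by averaging, since for a uniformly random $\theta$ each $n\cdot\theta$ has a density bounded by $1$. The \emph{scale} of a cell is
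\[ s(n,t)=t_1+\log|n\cdot\theta|. \]
By taking quantiles, choose $R=s_0\le s_1\le\dots\le s_B=\infty$ so that for each $\ell$ the medium cells with $s_{\ell-1}<s(n,t)<s_\ell$ have total mass $\ll(\log T)/B$. For $1\le\ell\le B$, the \emph{block} $\cB_\ell$ consists of the medium cells with
\[ \min_jt_j\ge R\qquad\textrm{and}\qquad s_{\ell-1}+R\le s(n,t)\le s_\ell-R. \]
By \eqref{slab}, the medium cells that belong to no block have total mass
\begin{equation}\label{discard}
\ll\sum_nv_n\Big(BR+\log^+\frac1{|n\cdot\theta|}\Big)T^{d-2}\log T\ll\frac{BR\log T}T.
\end{equation}
Put
\[ V_{n,\ell}=V_n\one_{\{(n,t_n)\in\cB_\ell\}},\qquad Y_\ell=\sum_nV_{n,\ell},\qquad Z_\ell=\sum_n\Phi(\kappa_n,V_{n,\ell}). \]
We will use without comment that $z^y\le B^{1/3}$ for medium cells and $0\le y\le p$.

\begin{lem}\label{cluster} We have $\sum_\ell\E|e^{iY_\ell}-1-Z_\ell|\ll U^2T^{-c}$.
\end{lem}

\begin{proof} We first dispose of $\Omega^c$. Pointwise, $\sum_\ell|e^{iY_\ell}-1-Z_\ell|\ll UW$, where $W$ is the sum of $\min\{1,z(n,t_n)\}$ over those $n$ for which $(n,t_n)$ lies in a block. Cells in blocks satisfy $v_ne^{t_j}\le Ke^{-R}$, so they are not corners. We have $\E W\ll\log T$, and Lemma \ref{variance} gives $\mathrm{Var}\,W\ll(\log T)^2$. By \eqref{large} and the Cauchy--Schwarz inequality, $\Omega^c$ contributes $\ll UK^{-1/2}\log T$.

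On $\Omega$ we use the identity $e^{iY_\ell}-1-Z_\ell=\sum_nV_{n,\ell}\big(F(Y_\ell)-F(\kappa_nV_{n,\ell})\big)$. It yields
\begin{equation}\label{pairs}
|e^{iY_\ell}-1-Z_\ell|\le\sum_{n\ne m}|V_{n,\ell}|\min\big\{2,|V_{m,\ell}-\rho^pI_{n,m}V_{n,\ell}|\big\}.
\end{equation}
For a parallel pair $n,m$, call a cell $(n,t)\in\cB_\ell$ \emph{irregular} if at least one of the following holds:
\begin{enumerate}
\item[(i)] $t_j\le R+\log b+3$ for some $j$;
\item[(ii)] $s(n,t)$ is within $3$ of $s_{\ell-1}+R$ or of $s_\ell-R$;
\item[(iii)] $1/T\le|\vartheta_j|e^{t_j}/b\le T$ for some $j$.
\end{enumerate}
By \eqref{slab}, the number of irregular cells for this pair, in all blocks together, is
\begin{equation}\label{irregular}
\ll(B+\log b)T^{d-2}\log T.
\end{equation}
We now estimate the expectation of the right-hand side of \eqref{pairs} on $\Omega$, summed over $\ell$. We may assume that $(n,t_n)\in\cB_\ell$, and we write $z=z(n,t_n)$.

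\emph{Case 1: $I_{n,m}=1$ and $(n,t_n)$ is regular.} Here $|\vartheta_j|\le Tbe^{-t_{n,j}}$ for all $j$. As (iii) fails, in fact $|\vartheta_j|<be^{-t_{n,j}}/T$. As (i) fails, the last term in \eqref{relation} lies in $(-1/2,1/2)^d$, hence
\[ x_{m,j}=\frac ba\,x_{n,j}\big(1+O(1/T)\big)\qquad\textrm{for all }j. \]
It follows that $\eps_m=\eps_n$ and $X_m=\rho X_n(1+O(1/T))$. Moreover, $|t_{m,j}-t_{n,j}+\log(b/a)|\le2$, and so $|s(m,t_m)-s(n,t_n)|\le2$.

If $(m,t_m)$ is medium, then by regularity it lies in $\cB_\ell$. The difference in \eqref{pairs} is then $\ll U(\rho z)^p/T$, with $\rho z\ll K$. Otherwise $(m,t_m)$ is small, since we are on $\Omega$. The difference is then $\ll U(\rho z)^p$, with $\rho z\ll1/B$. In both situations it is $\ll U(\rho z/B)^{1/2}$.

By \eqref{rho}, each pair $n,m$ and each value of $t_n$ thus contribute
\[ \ll\frac{v_n}z\,a^{-d}\,U^2z^p(\rho z/B)^{1/2}\le U^2B^{-1/6}\sqrt{v_nv_m}\,g^d. \]
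The total is $\ll U^2B^{-1/6}G_2\log T$.

Outside Case 1, we bound the summand in \eqref{pairs} by
\begin{equation}\label{twoterms}
I_{n,m}|V_{n,\ell}|\min\{2,\rho^p|V_{n,\ell}|\}+|V_{n,\ell}V_{m,\ell}|.
\end{equation}

\emph{Case 2: the first term of \eqref{twoterms}.} It occurs only if $(n,t_n)$ is irregular. Since $\min\{1,\rho^p\}\le\rho^{1/2}$, identity \eqref{rho} shows that each irregular cell contributes $\ll U^2B\sqrt{v_nv_m}\,g^d$. By \eqref{irregular} and $\log b\le2\log(1/g)$, the total is
\begin{equation}\label{case2}
\ll U^2B(BG_2+G')\frac{\log T}T\ll U^2B^2T^{-1/2}(\log T)^3.
\end{equation}

\emph{Case 3: the second term of \eqref{twoterms}, for aligned pairs.} By Lemma \ref{aligned}, given values $t_n=t$ and $t_m=t'$ contribute $\ll U^2B\sqrt{v_nv_m}\,g^d\omega_1\cdots\omega_d$.

Suppose that $(n,t)$ is regular. Then $I_{n,m}=0$ although $\cC_{n,m}$ holds, so $|\vartheta_j|\ge be^{-t_j}/T$ for some $j$. As (iii) fails, $|\vartheta_j|>Tbe^{-t_j}$. Alignment now gives $a|x_{m,j}|\asymp|\vartheta_j|$, which determines $t_j'$ up to $O(1)$.

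Therefore either $t$ or $t'$ belongs to a set whose size is bounded by \eqref{irregular}. The sum of $\omega_1\cdots\omega_d$ over the other variable is $O(1)$, so the total is again bounded by \eqref{case2}.

\emph{Case 4: the second term of \eqref{twoterms}, for pairs that are not aligned.} Each block has mass $\ll(\log T)/B$. By Lemma \ref{aligned}, the total is
\[ \ll U^2B^{2/3}\Big(B\Big(\frac{\log T}B\Big)^2+e^{-R}T^{2d}G_1\Big)\ll U^2B^{-1/3}(\log T)^2. \]
All these contributions are $\ll U^2T^{-c}$.
\end{proof}

Let $\cA_\ell f(\alpha)$ be the average of $f(\alpha_1+\xi\theta,\alpha_2,\dots,\alpha_d)$ over $|\xi|\le e^{-s_{\ell-1}}$, where functions on the cube are extended periodically. The operator $\cA_\ell$ is self-adjoint, preserves means, and is a contraction on $L^1$ and $L^\infty$.

\begin{lem}\label{smoothing} We have $\sum_\ell\E|\cA_\ell Z_\ell-\E Z_\ell|\ll UT^{-c}$.
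\end{lem}

\begin{proof} The terms of $Z_\ell$ depend on $k_n$ as well as on $x_n$, so Lemma \ref{cov} does not apply directly. We first approximate $Z_\ell$ by a simpler function $\tilde Z_\ell$.

For a cell $(n,t)\in\cB_\ell$ and a sign pattern, divide the corresponding box of values of $x_n$ into $\lceil T\rceil^d$ congruent boxes. On each of them replace $V_n$ by its value $V$ at the centre. The error is $O(UB/T)$.

On such a box $\Phi(\kappa_n,V)=f(k_n)$ is a function of $k_n$ alone. We have $|\partial\Phi/\partial\kappa|\le V^2$, so Lemma \ref{influence} applies with the classes $\cC_{n,m}$ and with $y_m=\min\{4,V^2\rho^p\}\ll U^2B\rho^{1/2}$. Delete from $f$ all characters of order greater than $D$. The error has mean square
\[ \ll\frac{U^2BJ_n}{\log D},\qquad\textrm{where }J_n=\sum_m\rho^{1/2}a^{-d}\log a. \]
Let $\tilde Z_\ell$ be the result of these replacements. By \eqref{rho} we have $\sum_nw_nJ_n\ll G'$, and $(n,t_n)$ is medium with probability $\ll Bw_n$. The Cauchy--Schwarz inequality gives
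\[ \sum_\ell\E|Z_\ell-\tilde Z_\ell|\ll\frac{UB^2}T+UB^{3/2}\Big(\frac{G'}{\log D}\Big)^{1/2}\ll UB^2T^{-1/8}\log T\ll UT^{-c}. \]

A character of order $q$ depends only on $k_n$ modulo $q$, and necessarily $q\mid q_n$. Prescribing $k_n$ modulo $q$ and a box for $x_n$ is the same as prescribing a box, $q$ times smaller, for $(n/q)\alpha$ modulo $\Z^d$. Hence $\tilde Z_\ell$ is a sum of $O(T^{2d}D^{d+1})$ expressions of the form
\begin{equation}\label{boxes}
\sum_ny_n\one_{P_n}\big((n/q)\alpha\big).
\end{equation}
Here $q\le D$ is fixed, $n$ runs over some vectors divisible by $q$, and $|y_n|\le2D^d$. Each $P_n$ is a box with sides at most $e^{-t_j}/q$, for some $t=t(n)$ with $(n,t)\in\cB_\ell$.

For such a cell, $|n\cdot\theta|e^{-s_{\ell-1}}\ge e^{R-t_1}$. After $\cA_\ell$ is applied, the $h$th Fourier coefficient of the first factor of $\one_{P_n}$ has size at most
\[ \frac{e^{-t_1}}q\min\Big\{1,\frac{qe^{t_1-R}}{|h|}\Big\}\le e^{-R}\min\Big\{e^{-(t_1-R)},\frac1{|h|}\Big\}. \]
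The indicator thus becomes $e^{-R}$ times a function of type $(t_1-R,t_2,\dots,t_d)$. Lemma \ref{cov} applies to the vectors $n/q$ and $m/q$, with the same $a,b$ as for $n,m$. Since $e^{-|t|}\le Bv_n$, the image of \eqref{boxes} under $\cA_\ell$ has variance
\[ \ll D^{2d}e^{-2R}\sum_{n,m}g\,e^RB\sqrt{v_nv_m}\ll D^{2d}BG_1e^{-R}. \]
As $\log(DG_1T)=o(R)$, we conclude that $\|\cA_\ell\tilde Z_\ell-\E\tilde Z_\ell\|_2\ll e^{-R/3}$, and the claim follows.
\end{proof}

\begin{lem}\label{factor} We have $\E_\mu\exp(i\sum_\ell Y_\ell)=\exp(\sum_\ell\E Z_\ell)+O(U^2T^{-c})$.
\end{lem}

\begin{proof} Let $M_0=\mathrm d\mu/\mathrm d\lambda$ and $M_\ell=M_{\ell-1}e^{iY_\ell}$. These functions are uniformly bounded.

Consider a shift of $\alpha_1$ by $\xi\theta$ with $|\xi|\le e^{-s_{\ell-1}}$. By \eqref{lip} and $s_{\ell-1}\ge R$, it changes $M_0$ by $O(e^{-R})$ in $L^1$. For a cell $(n,t)$ in one of $\cB_1,\dots,\cB_{\ell-1}$, it moves $x_{n,1}$ by at most $e^{-t_1-R}$. It therefore changes $V_n\one_{\{t_n=t\}}$ by $\ll Uz^pe^{-|t|-R}\le UBv_ne^{-R}$ in $L^1$. Summing over these cells gives
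\[ \E|\cA_\ell M_{\ell-1}-M_{\ell-1}|\ll UBe^{-R}\log T. \]

In the identity
\[ \E M_\ell-\E M_{\ell-1}\,\E e^{iY_\ell}=\E\big(M_{\ell-1}(e^{iY_\ell}-\E e^{iY_\ell})\big), \]
replace $M_{\ell-1}$ by $\cA_\ell M_{\ell-1}$ on the right-hand side, and then replace $e^{iY_\ell}-1$ by $Z_\ell$. By self-adjointness the result is $\E(M_{\ell-1}(\cA_\ell Z_\ell-\E Z_\ell))$. Lemmas \ref{cluster} and \ref{smoothing} thus give
\[ \sum_\ell\big|\E M_\ell-\E M_{\ell-1}\,\E e^{iY_\ell}\big|\ll U^2T^{-c}, \]
and consequently $\E M_B=\prod_\ell\E e^{iY_\ell}+O(U^2T^{-c})$.

We have $|e^{iV_n}-1|\ll UX_n$, so $|\E e^{iY_\ell}-1|\ll U(\log T)/B$. The product therefore equals $\exp(\sum_\ell\E(e^{iY_\ell}-1))+O(U^2(\log T)^2/B)$. The exponential function is $1$-Lipschitz on the left half-plane, so another application of Lemma \ref{cluster} finishes the proof.
\end{proof}

\subsection{Completing the proof}\label{complete}

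\begin{proof}[Proof of Proposition \ref{charfn}] By \eqref{large}, deleting the large cells changes either side by $O(1/K)$. By \eqref{discard}, deleting the medium cells outside the blocks changes either side by $\ll UB^{4/3}R(\log T)/T\ll UT^{-c}$. By Lemma \ref{small}, the small cells contribute the same factor $e^{i\E Y'}$ to both sides, up to the stated error. What remains is Lemma \ref{factor}.
\end{proof}

We now evaluate the exponent in Proposition \ref{charfn}. Fix $n$, the sign pattern $\eps$, the value of $k_n$, and $x'=(|x_{n,2}|,\dots,|x_{n,d}|)\in(0,1/2)^{d-1}$. Then $\kappa=\kappa_n$ is fixed and does not depend on $\eps$. With $y=v_n/|x_{n,2}\cdots x_{n,d}|$, the integral over the remaining coordinate is
\begin{equation}\label{fibre}
\int_0^{1/2}\Phi\big(\kappa,u_\eps(y/x)^p\big)\dd x=y\int_{2y}^\infty\Phi(\kappa,u_\eps\xi^p)\frac{\mathrm d\xi}{\xi^2}.
\end{equation}
The set of $x'$ with $2y>1$ has measure $\ll v_nT^{d-2}$, so it contributes $O(1/T)$ in total.

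Let $\mathsf P$ be the measure on triples $(n,k_n,x')$ under which, for each $n$, the variable $k_n$ is uniform and $x'$ has density $y\one_{\{2y\le1\}}$. Let
\[ \lambda_n=\log\frac1{2^dv_n}=\log\frac1{w_n}+\log\frac H{2^d}. \]
In the coordinates $\tau_j=\log(1/(2|x_{n,j}|))$, $2\le j\le d$, the measure in $x'$ becomes $v_n\dd\tau$ on the simplex $|\tau|\le\lambda_n$, and $2y=e^{|\tau|-\lambda_n}$. Hence
\begin{equation}\label{masses}
\begin{split}
\int\mathrm d\mathsf P&=\sum_n\frac{v_n\lambda_n^{d-1}}{(d-1)!}=1+O\Big(\frac{\log T}T\Big),\\
\int\log\frac1{2y}\dd\mathsf P&=\sum_n\frac{v_n\lambda_n^d}{d!}=\frac{H_d}H+\log\frac H{2^d}+O\Big(\frac{(\log T)^2}T\Big).
\end{split}
\end{equation}
By \eqref{kappamoment}, for any fixed $\delta>0$ we also have
\begin{equation}\label{moments}
\int\kappa^{1/(2p)}\dd\mathsf P\ll(\log T)^2,\qquad\int y^\delta\kappa^{1/(2p)}\dd\mathsf P\ll\frac{(\log T)^2}T.
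\end{equation}
Let $\langle\cdot\rangle$ denote the average with respect to $\mathsf P$, normalized to be a probability measure. We define
\begin{equation}\label{theta}
\Theta_1=\langle\log\kappa\rangle\quad\textrm{if }p=1,\qquad\Theta_p=\langle\kappa^{1/p-1}\rangle\quad\textrm{if }p>1.
\end{equation}
Jensen's inequality and \eqref{moments} give $0\le\Theta_1\ll\log\log T$ and $(\log T)^{-4(p-1)}\ll\Theta_p\le1$.

\begin{proof}[Proof of Theorem \ref{main}] Let $p=1$. We use the classical integral
\[ \int_0^\infty\big(e^{iu\xi}-1-iu\xi\one_{\{\xi\le1\}}\big)\frac{\mathrm d\xi}{\xi^2}=\psi(u):=-\frac\pi2|u|-iu\log|u|+iu(1-\gamma). \]
It shows that \eqref{fibre} equals
\[ y\int_{2y\kappa}^\infty(e^{iu_\eps\xi}-1)\frac{\mathrm d\xi}{\xi^2}=y\Big(\psi(u_\eps)-iu_\eps\log(2y\kappa)+O\big(U^{3/2}(y\kappa)^{1/2}\big)\Big). \]
By \eqref{masses}, \eqref{moments} and Proposition \ref{charfn}, the characteristic function of $(S_{1,\eps}/H)_\eps$ is
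\begin{equation}\label{finalchar}
\prod_\eps\exp\Big(\psi(u_\eps)+iu_\eps\Big(\frac{H_d}H+\log\frac H{2^d}-\Theta_1\Big)\Big)+O\big(U^2(T^{-c}+\Delta)\big).
\end{equation}
The product is the characteristic function of $(\frac\pi2\xi_\eps+E/H)_\eps$ with independent $\xi_\eps\sim\Stab(1,1)$. Since $\Delta\ge T^{1-d}$, Lemma \ref{esseen} gives the claim.
\end{proof}

For the corollary we need the contribution of the lower order singularities.

\begin{lem}\label{lower} Let $J$ be a proper subset of $\{1,\dots,d\}$, let $\eps_j=\pm1$ for $j\in J$, and let
\[ f(x)=\prod_{j\in J}\frac{\one_{\{\eps_jx_j>0\}}}{|x_j|}\prod_{j\notin J}\eta_j(x_j). \]
Outside a set of measure $\ll T^{-1/4}$, we have
\[ \sum_nw_nf(x_n)=H_{|J|}\prod_{j\notin J}\int_0^1\eta_j+O(HT^{-1/4}). \]
\end{lem}

\begin{proof} The case $J=\emptyset$ is trivial. Otherwise split $f$ into pieces according to the values of $t_j$, $j\in J$, and put $t_j=0$ for $j\notin J$. Each piece has integral $\prod_{j\notin J}\int_0^1\eta_j$, has $L^1$ norm $O(1)$, and is $O(e^{|t|})$ times a function of type $t$.

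The pieces with $w_ne^{|t|}>e^L$ all vanish outside a set of measure $\ll T^de^{-L}\ll1/T$. Those with $e^{-L}\le w_ne^{|t|}\le e^L$ contribute $\ll LT^{d-2}\ll HT^{-1/2}$ in $L^1$. By Lemma \ref{cov}, the weighted sum of the remaining pieces has variance $\ll T^{2d}e^{-L}G_1=1$. For each $n$ their number is $(\log(1/w_n))^{|J|}/|J|!+O(LT^{d-2})$, which gives the mean. Markov's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor} and Theorem \ref{universal}] If the $\xi_\eps\sim\Stab(1,1)$ are independent, then
\[ 2^{-d}\sum_\eps\eps_1\cdots\eps_d\,\xi_\eps\sim\mathrm{Cauchy},\qquad2^{-d}\sum_\eps\xi_\eps-\frac2\pi\log2^d\sim\Stab(1,1). \]
The case $\eta_j=0$ thus follows by restricting \eqref{finalchar} to a line and applying Lemma \ref{esseen}.

In general, expand the products and apply Lemma \ref{lower}. The sets with $|J|\le d-2$ are negligible. Those with $|J|=d-1$ cancel in the signed sum, and add $2^{d-1}H\sum_j\int_0^1\eta_j$ to the unsigned one. This proves the corollary.

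Theorem \ref{universal} is the case of equal weights and $\eta_j(x)=\pi\cot(\pi x)-1/x$ on $(-1/2,1/2]$, combined with \eqref{delta}.
\end{proof}

\section{Proof of Theorem \ref{higher}}\label{highersection}

Let $p>1$. Extending the range of integration on the right-hand side of \eqref{fibre} to $(0,\infty)$ causes an error $O(Uy^p)$. By \eqref{moments}, these errors add up to $\ll U(\log T)^2/T$. Furthermore,
\[ \int_0^\infty\Phi(\kappa,u\xi^p)\frac{\mathrm d\xi}{\xi^2}=\kappa^{1/p-1}\int_0^\infty(e^{iu\xi^p}-1)\frac{\mathrm d\xi}{\xi^2}=-\kappa^{1/p-1}\sigma_p|u|^{1/p}\Big(1-i\,\mathrm{sgn}(u)\tan\frac\pi{2p}\Big). \]
By Proposition \ref{charfn}, \eqref{masses} and \eqref{theta}, the characteristic function of $(S_{p,\eps}/H^p)_\eps$ is
\[ \prod_\eps\exp\Big(-\sigma_p\Theta_p|u_\eps|^{1/p}\Big(1-i\,\mathrm{sgn}(u_\eps)\tan\frac\pi{2p}\Big)\Big)+O(U^2T^{-c}). \]
Dividing the vector by $(\sigma_p\Theta_p)^p$ increases the error only by a power of $\log T$. Lemma \ref{esseen} now gives the theorem. \qed

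\section{Proofs for homogeneous sums}\label{homsection}

\begin{proof}[Proof of Proposition \ref{constants}] Without shifts $\nu=\vartheta=0$, so $I_{n,m}=1$ if and only if $a\mid k_n$. Let $j$ be the greatest common divisor of $q_n$ and the coordinates of $k_n$. It takes each value $j\mid q_n$ with probability $\varphi_d(q_n/j)/j^d$. The condition $a\mid j$ means that $m$ is an integer multiple of $n/j$, hence $\kappa_n=\kappa_p(n,j)$.

The stated sums thus differ from \eqref{theta} only in that $\lambda_n$ is replaced by $\log(1/w_n)$. By \eqref{kappamoment} and \eqref{masses} the difference is $\ll(\log T)^3/T$, which does not affect the theorems.

For the harmonic system write $n=jm$. Then
\[ P(jm,j)\ll\frac{w_m}{j^s},\qquad\kappa_p(jm,j)=j^{sp}\sum_{i\le Q/\max_km_k}i^{-sp}. \]
The pairs with $j>T$ or $\max_km_k>Q/T$ contribute $O((\log T)/T)$, both to the total mass of $P$ and to $\Theta_p$. For all other pairs,
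\[ P(jm,j)=j^{-s}\Big(P(m,1)+O\Big(\frac{w_m\log T}T\Big)\Big),\qquad\kappa_p(jm,j)=j^{sp}\zeta(sp)\big(1+O(1/T)\big). \]
Since $P$ has total mass $1$, we may, up to an error $O((\log T)/T)$, give $j$ the distribution $j^{-s}/\zeta(s)$ and take $\kappa_p=j^{sp}\zeta(sp)$. This yields \eqref{zeta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classical}] Consider the harmonic system with $r=1$, so that $w_n=1/(nh)$ with $h=\sum_{n\le N}1/n$. Here $G_1=h^{-1}\sum_{n,m\le N}\gcd(n,m)/(nm)\ll T^2$, hence $\Delta\ll T^{-1/2}$. Further,
\[ hH=\frac{T^d}{d!}+O(T^{d-1}\log T),\qquad hH_d=\frac{T^{d+1}}{(d+1)!}+\frac{T^d\log T}{d!}+O\big(T^{d-1}(\log T)^2\big), \]
and $\log H=(d-1)\log T-\log d!+O((\log T)/T)$. Substituting these values and \eqref{zeta} into Corollary \ref{maincor} gives the claim.
\end{proof}

\begin{proof}[Proof of Corollary \ref{minimum}] Take equal weights and no shifts, and put $\Theta_\infty=\Lambda(\cN)/N$. For $p>1$, Proposition \ref{constants} gives
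\[ \Theta_p=\frac1N\sum_m\varphi_d(m)\Big(\sum_{j:\,jm\in\cN}j^{-dp}\Big)^{1/p}. \]
At $p=1$ the right-hand side equals $1$, and at $p=\infty$ it equals $\Theta_\infty$. Thus $\Theta_\infty\le1$, and by H\"older's inequality $\Theta_\infty\le\Theta_p\le\Theta_\infty^{1-1/p}$. The terms $m\in\cN$ show that $\Theta_\infty\ge1/\zeta(d)$.

Let $\Sigma_p=\sum_nX_n^p$ and $X=\max_nX_n$. The Laplace transform of $\Stab(1/p,1)$ is $\exp(-t^{1/p}/\cos\frac\pi{2p})$. Hence for fixed $p>1$ and $y>0$, Theorem \ref{higher} gives
\[ \E_\mu e^{-\Sigma_p/y^p}=\exp\big(-2^d\Gamma(1-1/p)\Theta_p/y\big)+o(1). \]
For $0<y'<y<y''$ we have
\[ \E_\mu e^{-\Sigma_p/(y')^p}-e^{-(y/y')^p}\le\mu(X\le y)\le\E_\mu e^{-\Sigma_p/(y'')^p}+\E_\mu\min\big\{1,(y/y'')^p\,\Sigma_2/y^2\big\}. \]
The variables $\Sigma_2$ are tight. Let $N\to\infty$, then $p\to\infty$, and then $y',y''\to y$. We obtain $\mu(X\le y)=\exp(-2^d\Theta_\infty/y)+o(1)$. Since $1/X=NH\min_n\prod_j\|n\alpha_j\|$, the claim follows.
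\end{proof}

\begin{proof}[Proof of Theorem \ref{single}] Now $H=1$, $v_n=w_n\ll T^{-2}$ and $\vartheta=0$, and we take $\theta=(1,\dots,1)$. The assumption $d\ge2$ entered the preceding proofs in three ways, which we address in turn.

First, it allowed us to bound $g^d$ by $g^2$, and it was used for Lemma \ref{variance} and the corners. For a parallel pair write $n=an_0$ and $m=bn_0$. Since $r\ge2$,
\begin{equation}\label{dual}
\sqrt{w_nw_m}\,g=w_{n_0}(ab)^{-(r+1)/2}\le w_{n_0}(ab)^{-3/2}.
\end{equation}
Hence $G_1$ and $\sum_{n,m}\sqrt{w_nw_m}\,g\log(1/g)$ are bounded, and they take the place of $G_2$ and $G'$. In Lemma \ref{variance} the only set $J=\{1\}$ is now covered by Schur's test. No corners have to be excluded, and the error term $\Delta$ disappears.

Second, the count \eqref{slab} was used in \eqref{discard} and in Cases 2 and 3 of Lemma \ref{cluster}. We replace it by the following observation. Fix $a$ and an interval of length $1$. Then the sum of $w_{n_0}$ over the medium cells $(an_0,t)$ for which $t$ or $s(an_0,t)$ lies in this interval is $\ll(\log T)/T$. Indeed, the condition confines $\log(1/w_n)$, respectively $\log(1/w_n)+\log(n\cdot\theta)$, to an interval of length $O(\log T)$. When the other coordinates of $n_0$ are fixed, the logarithm of its first coordinate is therefore confined to such an interval as well.

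With $a=1$ this gives \eqref{discard}. As $\vartheta=0$, condition (iii) is void and alignment implies $I_{n,m}=1$. Only cells that are irregular by (i) or (ii) thus occur in Cases 2 and 3. By \eqref{dual}, they contribute
\[ \ll U^2B\sum_{a,b\ge1}(ab)^{-3/2}(B+\log b)\frac{\log T}T\ll\frac{U^2B^2\log T}T. \]
This proves Proposition \ref{charfn} in the present case.

Third, $d\ge2$ was used in the error terms of Section \ref{complete}. There is now no variable $x'$, and $y=w_n\ll T^{-2}$. The formulas \eqref{masses} are exact, and the second integral in \eqref{moments} is $\ll T^{-2\delta}$, which suffices. In Lemma \ref{lower} only $J=\emptyset$ occurs, and Lemma \ref{cov} gives
\[ \mathrm{Var}\sum_nw_n\eta_1(x_n)\ll G_1\max_nw_n\ll T^{-2}. \]
The remaining steps, including the proof of \eqref{zeta}, are valid for $d=1$ as written.
\end{proof}

\end{document}
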